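\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}

\title[Two shocks in the vanishing viscosity limit]{A short proof of the stability of the Riemann solution with two shocks in the vanishing physical viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang and Vasseur proved that a Riemann solution of the isentropic Euler system made of two small shocks is stable and unique among weak inviscid limits of Navier-Stokes solutions. We give a short and self-contained proof, which also removes the smallness of the shocks. We minimize, separately on each half-line, a functional that Mei and Yuan introduced for a single shock. The boundary terms at the origin either cancel or have the good sign, so the sum of the two minima does not increase and no interaction estimate is needed. The shifts, and their separation, are recovered afterwards from the conservation of mass.
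\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We study the limit $\nu\to0$ in the barotropic Navier-Stokes system
\begin{equation}\label{NS}
v_t-u_x=0,\qquad u_t+p(v)_x=\nu\Big(\frac{\mu(v)}{v}u_x\Big)_x,\qquad t>0,\ x\in\bbr,
\end{equation}
written in the mass variable for the specific volume $v>0$ and the velocity $u$. Throughout,
\begin{equation}\label{laws}
p(v)=v^{-\gamma},\quad \mu(v)=bv^{-\alpha},\qquad \gamma>1,\quad b>0,\quad 0<\alpha\le\gamma\le\alpha+1.
\end{equation}
For $\nu=0$, \eqref{NS} is the isentropic Euler system. Kang and Vasseur \cite{KV2} showed that its Riemann solutions with two small shocks are stable and unique among weak limits of solutions to \eqref{NS}. This was a step toward the inviscid limit for small $BV$ solutions \cite{CKV}. Our aim is to prove their theorem in a few pages.

Fix states $U_\pm=(v_\pm,u_\pm)$ and $U_m=(v_m,u_m)$, with pressures $p_\pm$ and $p_m$. We assume that a 1-shock joins $U_-$ to $U_m$ and that a 2-shock joins $U_m$ to $U_+$. This means that $v_\pm>v_m>0$ and that, for some speeds $\s_1<0<\s_2$,
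\begin{equation}\label{RH}
\begin{aligned}
u_--u_m&=-\s_1(v_--v_m),&\qquad p_--p_m&=\s_1(u_--u_m),\\
u_+-u_m&=-\s_2(v_+-v_m),&\qquad p_+-p_m&=\s_2(u_+-u_m).
\end{aligned}
\end{equation}
For $\xi_1\le\xi_2$, let $\bar U_{\xi_1,\xi_2}(x)$ be equal to $U_-$ for $x<\xi_1$, to $U_m$ for $\xi_1<x<\xi_2$, and to $U_+$ for $x>\xi_2$. The Riemann datum is $\bar U_{0,0}$. The Riemann solution, shifted by a pair of functions $X=(X_1,X_2)$, is
\[
\bar U^X(t)=(\bar v^X,\bar u^X)(t):=\bar U_{\s_1t+X_1(t),\,\s_2t+X_2(t)} .
\]

Let $(\underline v,\underline u)$ be smooth, with $\underline v>0$, and equal to $U_\pm$ for $\pm x\ge1$. As in \cite{KV2}, we consider solutions of \eqref{NS} in the class
\begin{multline*}
\mathcal X_T:=\big\{(v,u)\ \big|\ v-\underline v,\ u-\underline u\in C([0,T];H^1(\bbr)),\\
u-\underline u\in L^2(0,T;H^2(\bbr)),\ 0<v^{-1}\in L^\infty((0,T)\times\bbr)\big\}.
\end{multline*}
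To a pair $(v,u)$ we attach the effective velocity \cite{BD}
\begin{equation}\label{hdef}
h:=u+\frac{b\nu}{\alpha}\big(v^{-\alpha}\big)_x=u+\frac{b\nu}{\gamma}\,v^{\gamma-\alpha}p(v)_x .
\end{equation}

The viscous shocks enter only through the preparation of the data. Let $(\tilde v_i,\tilde u_i)(x-\s_it)$, $i=1,2$, be the two traveling waves of \eqref{NS} for $\nu=1$, with $\tilde v_i(0)$ halfway between its end values. The composite wave at time zero is
\[
(\tilde v^\nu,\tilde u^\nu)(x):=(\tilde v_1+\tilde v_2-v_m,\ \tilde u_1+\tilde u_2-u_m)(x/\nu),
\]
and $\tilde h^\nu$ denotes its effective velocity.

\subsection{Main results}
Put $Q(v)=v^{1-\gamma}/(\gamma-1)$, so that $Q'=-p$. For $U=(v,h)$ and $\bar U=(\bar v,\bar h)$, the entropy and the relative entropy are
\[
\eta(U)=\frac{h^2}2+Q(v),\qquad \eta(U|\bar U)=\frac{|h-\bar h|^2}{2}+Q(v|\bar v),
\]
where $Q(v|\bar v)=Q(v)-Q(\bar v)+p(\bar v)(v-\bar v)$. In the limit the volume may be a nonnegative measure, with Lebesgue decomposition $dv=v_a\,dt\,dx+dv_s$. Following \cite{KV-Inv,KV2}, we then set
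\begin{equation}\label{dQ}
dQ(v|\bar v^X):=Q(v_a|\bar v^X)\,dt\,dx+p(\bar v^X)\,dv_s ,
\end{equation}
with $\bar v^X=v_-$ on the first shock curve and $\bar v^X=v_+$ on the second.

\begin{theorem}\label{thm_inviscid}
Assume \eqref{laws} and \eqref{RH}. There is a constant $C$, depending only on $\gamma,\alpha,b$ and the three states, with the following property. Let $(v^0,u^0)$ satisfy
\[
\cE_0:=\int_\bbr\eta\big((v^0,u^0)|\bar U_{0,0}\big)\,dx<\infty .
\]
(i) There are smooth data $(v_0^\nu,u_0^\nu)$, with $v_0^\nu>0$ and effective velocity $h_0^\nu$, such that as $\nu\to0$
\begin{equation}\label{ini}
(v_0^\nu,u_0^\nu)\to(v^0,u^0)\ \text{ a.e.},\qquad
\int_\bbr\eta\big((v_0^\nu,h_0^\nu)|(\tilde v^\nu,\tilde h^\nu)\big)\,dx\to\cE_0 .
\end{equation}
(ii) Let $T>0$, and let $(v^\nu,u^\nu)\in\mathcal X_T$ solve \eqref{NS} with any data satisfying \eqref{ini}. Every sequence $\nu\to0$ has a subsequence along which
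\begin{equation}\label{wconv}
v^\nu\rightharpoonup v_\infty,\qquad u^\nu\rightharpoonup u_\infty\qquad\text{in }\mathcal M_{\rm loc}((0,T)\times\bbr),
\end{equation}
where $v_\infty\in L^\infty(0,T;L^\infty(\bbr)+\mathcal M(\bbr))$ and $u_\infty\in L^\infty(0,T;L^\infty(\bbr)+L^2(\bbr))$. Moreover, there are Lipschitz shifts $X=(X_1,X_2)$ such that
\begin{equation}\label{sep}
\s_1t+X_1(t)\le\frac{\s_1}{2}t<0<\frac{\s_2}{2}t\le\s_2t+X_2(t),\qquad 0<t\le T,
\end{equation}
\begin{equation}\label{uni-est}
\int_\bbr\frac{|u_\infty-\bar u^X|^2}{2}(t,x)\,dx+\int_{x\in\bbr}dQ(v_\infty|\bar v^X)(t,x)\le C\cE_0\quad\text{for a.e. }t\in(0,T),
\end{equation}
\begin{equation}\label{X-control}
|X_1(t)|+|X_2(t)|\le C\,\cE_0^{1/3}\,t^{2/3},\qquad 0\le t\le T.
\end{equation}
In particular, if $\cE_0=0$, then $X=0$ and $(v_\infty,u_\infty)$ is the Riemann solution.
\end{theorem}

\begin{remark}\label{rem-main}
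1. Theorem \ref{thm_inviscid} contains \cite[Theorem 1.1]{KV2}. There the three states lie in a small ball, the shifts are of bounded variation, and they are bounded by $Ct_0+C(t_0)(\cE_0+(1+t)\sqrt{\cE_0})$ for a.e. $t_0>0$. This bound follows from \eqref{X-control}, since $\cE_0^{1/3}t^{2/3}\le t_0+t\sqrt{\cE_0/t_0}$ by Young's inequality.

2. In \cite{KV2}, condition \eqref{ini} is written without the factor $b/\alpha$ of \eqref{hdef}. This corresponds to the normalization $b=\alpha$, which can be reached by rescaling $\nu$. The data constructed in (i) satisfy \eqref{ini} with or without that factor.
\end{remark}

Theorem \ref{thm_inviscid} rests on the following estimate at fixed viscosity.

\begin{theorem}\label{thm_general}
Assume \eqref{laws} and \eqref{RH}. Let $(v,u)\in\mathcal X_T$ solve \eqref{NS}, and put $U=(v,h)$ and $E=\int_\bbr\eta(U(0)|\bar U_{0,0})\,dx$. For each $t\in[0,T]$ there are points $\xi_1(t)\le0\le\xi_2(t)$ such that
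\begin{equation}\label{stab}
\int_\bbr\eta\big(U(t)|\bar U_{\xi_1(t),\xi_2(t)}\big)\,dx\le C(E+\nu).
\end{equation}
In addition,
\begin{equation}\label{diss}
\nu\int_0^T\!\!\int_\bbr v^{\gamma-\alpha}|p(v)_x|^2\,dx\,dt\le C(E+\nu+T).
\end{equation}
The constant $C$ depends only on $\gamma,\alpha,b$ and the three states.
\end{theorem}

\begin{remark}
No regularity of $\xi_1,\xi_2$ is asserted. Theorem \ref{thm_general} takes the place of \cite[Theorem 1.2]{KV2}, an estimate relative to the shifted composite wave which we neither use nor reprove.
\end{remark}

Section \ref{sec:back} reviews earlier work and identifies what we borrow from it, and Section \ref{sec:idea} outlines the argument. Theorem \ref{thm_general} is proved in Sections \ref{sec:pre}--\ref{sec:prop}, and Theorem \ref{thm_inviscid} in Section \ref{sec:main}. Three elementary inequalities are collected in the appendix.

\section{Background and previous results}\label{sec:back}

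The relative entropy method goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}. Near a shock, the reference solution has to be shifted, as Leger \cite{Leger} did for scalar laws. For systems the entropy must in general be weighted as well, which leads to the theory of $a$-contraction with shifts \cite{KV16}. Krupa \cite{Krupa} treated Riemann problems in this framework, keeping the shifted waves in their natural order.

For \eqref{NS}, Kang and Vasseur obtained the contraction of large perturbations of one small shock in \cite{KV-JEMS}, and its inviscid limit in \cite{KV-Inv}. The case of two shocks is the subject of \cite{KV2}. There the shifts solve a system of ODEs designed to keep the waves apart. The estimate is closed by truncating the pressure, localizing near each wave, bounding the interactions, expanding in the shock strengths, and applying a nonlinear Poincar\'e inequality. The work of Chen, Kang and Vasseur \cite{CKV} on small $BV$ solutions relies on these estimates.

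The closest precedent for our method is the recent paper of Mei and Yuan \cite{MY} on a single shock of arbitrary strength. Instead of translating the traveling wave, they minimize over all monotone pressure profiles. They weight the relative entropy by the reciprocal of the reference pressure, and add a logarithmic cost for changing the slope of the profile. The functional \eqref{Jdef} below, including its weight and its constant $c$, is theirs, up to an additive constant and the change of domain. So is the observation that its Euler-Lagrange equation turns the dissipation into squares and Taylor remainders. Our identity \eqref{identity} is the half-line counterpart of their dissipation identity. We prove it from scratch and use no result of \cite{MY}.

What we add is the treatment of two shocks. Confining each profile to a half-line decouples the waves exactly, and one argument with tent functions then gives the regularity, the separation and the size of the shifts. The mass equation is also used to locate shocks in \cite{KV-Inv,KV2,MY}. The compactness argument in Lemma \ref{lem:min} is the standard one for free energies (see for instance \cite{JKO}). The splitting of $v^\nu$ in Section \ref{sec:lim} is a simplified form of the one in \cite{KV-Inv,KV2}.

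\section{An overview of the proof}\label{sec:idea}

\noindent{\it Step 1: One minimization on each half-line.} On $x>0$ we compare the solution with monotone profiles that equal $U_m$ at $x=0$ and tend to $U_+$. Let $J_+(t)$ be the minimum of the functional over these profiles. We define $J_-(t)$ on $x<0$ in the same way.

\smallskip
\noindent{\it Step 2: Monotonicity.} The interior terms in $J_\pm'$ are nonpositive by Bernoulli's inequality. Two terms remain at $x=0$. The first is the entropy flux relative to $U_m$, and it cancels between the two sides. The second comes from the constraint on the profile, and it is negative because each shock travels away from the origin. Hence $J_-+J_+$ does not increase, which gives Theorem \ref{thm_general}.

\smallskip
\noindent{\it Step 3: The shifts.} By \eqref{RH}, $u+\s_iv$ has the same value on both sides of the $i$-shock. We can therefore test the mass equation with functions moving outward at the speeds $\s_i$, without knowing where the shocks are. This shows that $\xi_i(t)-\s_it$ varies slowly. Its piecewise affine interpolation is the shift, and weak lower semicontinuity concludes the proof.

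\section{Reformulation for Theorem \ref{thm_general}}\label{sec:pre}

Let $\kappa=b\nu/\gamma$. The functions $(v,u)(\kappa t,\kappa x)$ solve \eqref{NS} with $\nu=1$ and $b=\gamma$. This change of variables divides $T$, $E$ and the left-hand side of \eqref{stab} by $\kappa$, and it preserves the double integral in \eqref{diss}. So it suffices to prove Theorem \ref{thm_general} for $\nu=1$ and $b=\gamma$, which we assume until the end of Section \ref{sec:prop}.

We write $p$ for $p(v)$ and set
\[
\vt:=\alpha/\gamma\in(0,1],\qquad n:=1+\vt\in(1,2].
\]
Since $\gamma v^{-\alpha-1}u_x=-\frac\gamma\alpha(v^{-\alpha})_t$, the system becomes
\begin{equation}\label{sys}
v_t=u_x,\qquad h_t=-p_x,\qquad u=h-p^{\vt-1}p_x .
\end{equation}
For a solution in $\mathcal X_T$, the volume is bounded above and below, and \eqref{sys} shows that $U-\bar U_{0,0}\in C^1([0,T];L^2(\bbr))$.

We will use two symmetries of \eqref{sys}. The first adds a constant to all velocities. It changes neither the relative entropy nor the flux
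\[
q(t):=\big(p(t,0)-p_m\big)\big(u(t,0)-u_m\big).
\]
The second is the reflection $(v,u,h)(t,x)\mapsto(v,-u,-h)(t,-x)$. It turns the 1-shock into a 2-shock of speed $-\s_1$, and it turns $q$ into $-q$. We may thus work on $x>0$ with the 2-shock alone. We write $\s=\s_2$ and, using \eqref{RH} and the first symmetry, we normalize
\[
u_m=p_m/\s,\qquad u_+=p_+/\s .
\]

$\bullet$ {\bf Notation:} $C$ depends only on $\gamma,\alpha,b$ and the three states, while $C_U$ may also depend on the solution and on $T$. In Sections \ref{sec:thm} and \ref{sec:prop}, an integral without limits is taken in $x$ over $(0,\infty)$.

\section{Proof of Theorem \ref{thm_general}}\label{sec:thm}

\subsection{Construction of the functional}
For $s\in[p_+,p_m]$, let
\[
\tilde U(s):=\big(s^{-1/\gamma},\,s/\s\big),\qquad f(s):=\s\big(s^{-1/\gamma}-v_m\big)+\frac{s-p_m}{\s}.
\]
The curve $\tilde U$ joins $U_+$ to $U_m$. The function $f$ is strictly convex and, by \eqref{RH}, vanishes at both endpoints. Hence
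\begin{equation}\label{fprop}
f'(p_+)<0,\qquad -f(s)\ge C^{-1}(p_m-s)(s-p_+).
\end{equation}

Put $M=(p_m^\vt-p_+^\vt)/\vt$. Let $\cA$ be the set of functions $\rho\ge0$ on $(0,\infty)$ with $\int\rho=M$ and $\int(x+|\log\rho|)\rho<\infty$. Each $\rho\in\cA$ defines a pressure profile $s$ through
\[
\zeta(x):=\int_x^\infty\rho,\qquad s:=(p_+^\vt+\vt\zeta)^{1/\vt}.
\]
The profile is nonincreasing, with $s(0)=p_m$ and $s(\infty)=p_+$. Moreover $\rho=s^{\vt-1}|s_x|$ and $\int\zeta=\int x\rho$. With $c:=1/(n\s)$, we define
\begin{equation}\label{Jdef}
\cJ(t,\rho):=\int\Big[\frac{\eta(U(t)|\tilde U(s))}{s}-cf(s)+c\rho\log\rho\Big],\qquad J_+(t):=\inf_{\rho\in\cA}\cJ(t,\rho).
\end{equation}
The first two terms in the bracket are nonnegative.

\begin{lemma}\label{lem:coer}
There is a constant $C_0$, depending only on $\gamma,\alpha$ and the states, such that for every $\rho\in\cA$ and every $\xi>0$ with $\zeta(\xi)=M/2$,
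\begin{equation}\label{coer}
\int_0^\xi\eta(U|U_m)\,dx+\int_\xi^\infty\eta(U|U_+)\,dx+\int|x-\xi|\rho\le C_0\big(\cJ(t,\rho)+C_0\big).
\end{equation}
Moreover,
\begin{equation}\label{upper}
J_+(t)\le C\int\eta(U(t)|U_+)+C .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, $W:=\int|x-\xi|\rho=\int\min(\zeta,M-\zeta)$. By \eqref{fprop}, there is a constant $\lambda>0$ with $-f(s)\ge2\lambda\min(\zeta,M-\zeta)$. Inequality \eqref{A3} with $a=\lambda|x-\xi|$ gives $\int\rho\log\rho\ge-\lambda W-2/\lambda$. Therefore
\[
\cJ(t,\rho)\ge\frac1{p_m}\int\eta(U|\tilde U(s))+c\lambda W-\frac{2c}\lambda .
\]
Since $|\tilde U(s)-\bar U_{0,\xi}|^2\le C\min(\zeta,M-\zeta)$ on $(0,\infty)$, \eqref{coer} follows from \eqref{A1}. For \eqref{upper}, take $\rho=M\mathbf 1_{(0,1)}$ and use \eqref{A1} again.
\end{proof}

\subsection{The minimizing profile}
Write $\Delta:=\eta(U)-\eta(\tilde U(s))$. Because $\nabla\eta(\tilde U(s))=s\,(-1,1/\s)$, we have
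\[
\frac{\eta(U|\tilde U(s))}{s}=\frac\Delta s-(-1,1/\s)\cdot\big(U-\tilde U(s)\big).
\]
When we differentiate in $s$, the two terms containing $\tilde U'(s)$ cancel, so that
\begin{equation}\label{ds}
\partial_s\,\frac{\eta(U|\tilde U(s))}{s}=-\frac{\Delta}{s^2}.
\end{equation}

\begin{lemma}\label{lem:min}
For each $t\in[0,T]$, the infimum $J_+(t)$ is attained at some $\rho\in W^{1,1}(0,\infty)$ satisfying
\begin{equation}\label{EL}
c\rho_x=|s_x|\Big(\frac{\Delta}{s^2}+cf'(s)\Big),\qquad 0<\rho\le C,\qquad \int x\rho\le C_U .
\end{equation}
\end{lemma}

\begin{proof}
{\it Existence.} Let $\rho_j$ be a minimizing sequence with $\cJ(t,\rho_j)\le J_+(t)+1$, and choose $\xi_j$ as in Lemma \ref{lem:coer}. The left-hand side of \eqref{coer} is then at most $C_U$. Since $\eta(U|U_m)+\eta(U|U_+)\ge C^{-1}$, we get $\xi_j\le C_U$, and hence $\int x\rho_j\le C_U$. The integrals $\int\rho_j\log\rho_j$ are bounded above. By \eqref{A3} with $a=x$, the integrals $\int\rho_j|\log\rho_j|$ are bounded too. By the Dunford-Pettis theorem, a subsequence converges weakly in $L^1(0,\infty)$ to some $\rho$, with $\int\rho=M$ and $\int x\rho\le C_U$.

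The profiles converge pointwise, so Fatou's lemma applies to the first two terms of $\cJ$. For $a>0$, the functional $\int(\rho\log\rho+ax\rho+e^{-ax})$ is convex with a nonnegative integrand, and so it is weakly lower semicontinuous. Thus
\[
\int\rho\log\rho\le\liminf_j\int\rho_j\log\rho_j+aC_U .
\]
Letting $a\to0$, we conclude that $\rho$ belongs to $\cA$ and is a minimizer.

\smallskip
{\it The equation.} Write the first two terms in \eqref{Jdef} as $\Phi(x,\zeta(x))$. By \eqref{ds},
\[
\partial_\zeta\Phi=-s^{1-\vt}\Big(\frac\Delta{s^2}+cf'(s)\Big).
\]
This is bounded by $C_U(1+|U-U_+|^2)$, uniformly for $\zeta\in[0,M]$. Let $H(x):=\int_0^x\partial_\zeta\Phi(x',\zeta(x'))\,dx'$. Since $U-\tilde U(s)\in L^2$, we have $\Delta\in L^1+L^2$. Therefore
\[
H(x)/x\to-c\,p_+^{1-\vt}f'(p_+)>0\qquad\text{as }x\to\infty .
\]
Consequently $\rho_*:=Ze^{-H/c}$ belongs to $\cA$ for a suitable constant $Z>0$. Let $\zeta_*(x)=\int_x^\infty\rho_*$.

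We compare $\rho$ with $(1-\theta)\rho+\theta\rho_*$, use the convexity of $\rho\log\rho$, divide by $\theta$ and let $\theta\downarrow0$. By dominated convergence and Fubini's theorem,
\begin{align*}
0&\le\int\partial_\zeta\Phi\,(\zeta_*-\zeta)+c\int(\rho_*\log\rho_*-\rho\log\rho)\\
&=\int H(\rho_*-\rho)+c\int(\rho_*\log\rho_*-\rho\log\rho)=-c\int\rho\log\frac{\rho}{\rho_*}.
\end{align*}
As $\rho$ and $\rho_*$ have the same mass, Jensen's inequality forces $\rho=\rho_*$. Hence $c\rho_x=-H'\rho$, which is the equation in \eqref{EL}. Since $\rho$ is continuous and decays exponentially, $\rho_x\in L^1$.

Finally, $\eta(U)\ge0$ gives $\Delta\ge-C$, and so $\rho_x\ge-C|s_x|$. Integrating over $(x,\infty)$, we obtain $\rho(x)\le C$.
\end{proof}

\subsection{Main proposition}

\begin{proposition}\label{prop:main}
The function $J_+$ is Lipschitz on $[0,T]$, and for a.e. $t$,
\[
J_+'\le\frac{q}{p_m},\qquad \int_0^\infty p^{\vt-1}p_x^2\,dx\le C\Big(\frac q{p_m}-J_+'+1\Big).
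\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm_general} from the main proposition}
Let $J_-$ be the function $J_+$ of the reflected solution, and put $J=J_-+J_+$. The proposition holds for $J_-$ with $-q$ in place of $q$. Adding the two statements, we find
\[
J'\le0,\qquad \int_\bbr p^{\vt-1}p_x^2\,dx\le C(2-J')\qquad\text{for a.e. }t.
\]
By \eqref{coer} and \eqref{upper}, $-C\le J(t)\le J(0)\le C(E+1)$. Since $p^{\vt-1}=v^{\gamma-\alpha}$, integration in time gives \eqref{diss}. Let $\xi_2(t)$ and $-\xi_1(t)$ be the points given by Lemma \ref{lem:coer} for the two minimizers at time $t$. The sum of the two inequalities \eqref{coer} gives \eqref{stab}. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

\subsection{Derivative of the minimum}
For fixed $\rho\in\cA$, the function $t\mapsto\cJ(t,\rho)$ is $C^1$. By \eqref{sys},
\begin{equation}\label{dt}
\partial_t\cJ(t,\rho)=\int\Big[-(z-1)u_x-\Big(\frac hs-\frac1\s\Big)p_x\Big],\qquad\text{where } z:=\frac ps .
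\end{equation}
If $\rho$ is the minimizer at any one time, then $\|s-p_+\|_{L^2}^2\le C\int x\rho\le C_U$, and so $|\partial_t\cJ(\cdot,\rho)|\le C_U$ on $[0,T]$. Hence $J_+$ is Lipschitz.

Fix $t\in(0,T)$ at which $J_+$ is differentiable, and let $\rho$ be the minimizer at that time. The function $\cJ(\cdot,\rho)$ touches $J_+$ from above at $t$. Thus $J_+'(t)$ is given by \eqref{dt}.

\subsection{The dissipation identity}
Put $y:=z^n>0$. Both $z-1$ and $y-1$ belong to $H^1(0,\infty)$. We have $u=h-p^{\vt-1}p_x$ and $z_x-p_x/s=|s_x|p/s^2$, so the integrand in \eqref{dt} equals
\[
\Big(\frac p\s-(z-1)u\Big)_x+|s_x|\frac{hp}{s^2}-p^{\vt-1}z_xp_x .
\]
The expression in parentheses tends to $p_+/\s$ at infinity. At $x=0$ it equals $p_m/\s-q/p_m$, because $s(0)=p_m=\s u_m$. The first term therefore integrates to $q/p_m-\int|s_x|/\s$.

For the last term, we use $p_x=sz_x-z|s_x|$ and $\rho=s^{\vt-1}|s_x|$ to write
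\[
-p^{\vt-1}z_xp_x=-p^{\vt-1}sz_x^2+\frac1n\,\rho\,y_x .
\]
We integrate $\rho y_x$ by parts and insert \eqref{EL}, recalling that $1/n=c\s$:
\[
\frac1n\int\rho\,y_x=-\frac{\rho(0)y(0)}n-\int|s_x|\Big(\frac{\s y\Delta}{s^2}+\frac{y}{n}f'(s)\Big).
\]
In the very last term we may replace $y$ by $y-1$, since $\int|s_x|f'(s)=f(p_m)-f(p_+)=0$. Altogether,
\begin{equation}\label{identity}
J_+'=\frac q{p_m}-\frac{\rho(0)y(0)}{n}-\int p^{\vt-1}sz_x^2-\int\frac{|s_x|}{s^2}\,\mathcal R,
\end{equation}
where
\[
\mathcal R:=\s y\Delta-hp+\frac{s^2}{\s}+s^2f'(s)\,\frac{y-1}{n}.
\]

\subsection{The sign of the remainder}
Put $k:=1-1/\gamma>0$ and $\tilde Q:=Q(s^{-1/\gamma})=s^k/(\gamma-1)$. Then
\[
\Delta=\frac{h^2}2-\frac{s^2}{2\s^2}+\tilde Q\,(y^{k/n}-1),\qquad s^2f'(s)=\frac{s^2}\s-\s k\tilde Q,\qquad p^2=s^2y^{2/n}.
\]
We complete the square in $h$, and collect the terms in $s^2$ and in $\tilde Q$. With $B_r(y):=y^r-1-r(y-1)$, the result is
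\begin{equation}\label{R}
\mathcal R=\frac{\s y}{2}\Big(h-\frac{p}{\s y}\Big)^2-\frac{s^2}{2\s}\,B_{\frac2n-1}(y)+\s\tilde Q\,B_{1+\frac kn}(y).
\end{equation}
By Bernoulli's inequality, $B_r\le0$ for $0\le r\le1$ and $B_r\ge0$ for $r\ge1$. Since $1<n\le2$, each of the three terms in \eqref{R} is nonnegative. Hence \eqref{identity} gives $J_+'\le q/p_m$.

The function $B_{1+k/n}$ grows superlinearly, so \eqref{R} also gives $y\le C(1+\mathcal R)$. Using $p^{\vt-1}z^2=s^{\vt-1}y$ and $|s_x|\le C\rho\le C$, we obtain
\[
p^{\vt-1}p_x^2\le2p^{\vt-1}\big(s^2z_x^2+z^2s_x^2\big)\le C\Big(p^{\vt-1}sz_x^2+\frac{|s_x|}{s^2}\mathcal R+|s_x|\Big).
\]
Integrating and using \eqref{identity}, we get the second inequality of the proposition. \qed

\section{Proof of Theorem \ref{thm_inviscid}}\label{sec:main}

\subsection{Proof of \eqref{ini}}
The profile $\tilde v_i$ solves the scalar equation
\[
-\s_ib\,v^{-\alpha-1}v'=\s_i^2(v-v_m)+p(v)-p_m,
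\]
and $\tilde u_i=u_m-\s_i(\tilde v_i-v_m)$. As $p$ is strictly convex, the end states are simple zeros of the right-hand side. So the profiles approach their limits exponentially, and their derivatives decay exponentially. By scaling, $(\tilde v^\nu,\tilde h^\nu)$ takes values in a fixed compact subset of $(0,\infty)\times\bbr$, and
\begin{equation}\label{layer}
\|(\tilde v^\nu,\tilde h^\nu)-\bar U_{0,0}\|_{L^2}^2+\|\tilde h^\nu-\tilde u^\nu\|_{L^2}^2\le C\nu .
\end{equation}

Let $V_j=(v^0,u^0)$ on the set $\{|x|\le j,\ 1/j\le v^0\le j,\ |u^0|\le j\}$, and $V_j=\bar U_{0,0}$ elsewhere. Then $V_j\to(v^0,u^0)$ a.e., and $\int\eta(V_j|\bar U_{0,0})\to\cE_0$ by monotone convergence. Mollify $V_j$ at a scale so small that the result $V_j^*$ satisfies
\[
\|V_j^*-V_j\|_{L^1}+\Big|\int_\bbr\eta(V_j^*|\bar U_{0,0})\,dx-\int_\bbr\eta(V_j|\bar U_{0,0})\,dx\Big|\le2^{-j}.
\]
Then $V_j^*\to(v^0,u^0)$ a.e. as well. Each $V_j^*$ is smooth, has a positive first component, and equals $U_\pm$ near $\pm\infty$.

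For the fixed datum $V_j^*$, the difference $h-u$ tends to zero in $L^2\cap L^\infty$ as $\nu\to0$. By \eqref{layer}, the integral in \eqref{ini} then tends to $\int\eta(V_j^*|\bar U_{0,0})$. It remains to take $(v_0^\nu,u_0^\nu)=V^*_{j(\nu)}$, with $j(\nu)\to\infty$ slowly enough. We can also ensure in this way that $h_0^\nu-u_0^\nu\to0$ in $L^2$. Together with \eqref{layer}, this justifies the last sentence of Remark \ref{rem-main}.

\subsection{Uniform estimates}
Now let $(v^\nu,u^\nu)$ be as in (ii), with $\nu\le1$, and put $U^\nu=(v^\nu,h^\nu)$ and
\[
\delta=\delta_\nu:=\int_\bbr\eta(U^\nu(0)|\bar U_{0,0})\,dx+(1+T)\nu^{1/4}.
\]
By \eqref{ini}, \eqref{layer} and \eqref{A1},
\begin{equation}\label{delta}
\limsup_{\nu\to0}\delta_\nu\le C\cE_0 .
\end{equation}
Theorem \ref{thm_general} provides points $\xi_1(t)\le0\le\xi_2(t)$, depending on $\nu$, such that
\begin{equation}\label{close}
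\int_\bbr\eta\big(U^\nu(t)|\hat U(t)\big)\,dx\le C\delta,\qquad\text{where }\hat U(t)=(\hat v,\hat u)(t):=\bar U_{\xi_1(t),\xi_2(t)} .
\end{equation}
We may take $\xi_1(0)=\xi_2(0)=0$. By \eqref{A2} and the Cauchy-Schwarz inequality,
\begin{equation}\label{L1}
\int_I|U^\nu(t)-\hat U(t)|\,dx\le C\sqrt{\delta\ell}\qquad\text{whenever }|I|\le\ell\text{ and }\ell\ge\delta .
\end{equation}

Since $0\le\gamma-\alpha\le1$, we have $v^{\gamma-\alpha}\le1+v$. This is the only place where $\gamma\le\alpha+1$ is used. By \eqref{hdef} and Young's inequality,
\[
|u^\nu-h^\nu|\le C\sqrt\nu\,\Big(\nu(v^\nu)^{\gamma-\alpha}|p(v^\nu)_x|^2+1+v^\nu\Big).
\]
Let $\Omega\subset[0,T]\times\bbr$ be a set whose sections at fixed $t$ have measure at most $\ell$, with $\ell\ge\delta$. From \eqref{diss}, \eqref{L1} and $(1+T)\nu^{1/4}\le\delta\le\ell$, we get
\begin{equation}\label{uh}
\iint_\Omega|u^\nu-h^\nu|\,dx\,dt\le C\sqrt\nu\,(\delta+T+T\ell)\le C\delta\ell .
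\end{equation}
The first of these bounds shows that $u^\nu-h^\nu\to0$ in $L^1_{\rm loc}([0,T]\times\bbr)$.

\subsection{Proof of \eqref{sep} and \eqref{X-control}}
Put $Y_i(t):=\xi_i(t)-\s_it$.

\begin{lemma}\label{lem:mass}
For $0\le t'\le t\le T$ and $i=1,2$,
\[
|Y_i(t)-Y_i(t')|\le C\omega,\qquad\text{where }\ \omega:=\delta+\delta^{1/3}(t-t')^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $\tau=t-t'$. Let $\phi$ be the tent function of height $1$ on an interval of length $\ell\ge\delta$. For $t'\le r\le t$, define the Lipschitz function
\[
\psi(r,x):=\begin{cases}\phi\big(\max\{x-\s_2(r-t'),0\}\big),&x\ge0,\\[2pt] \phi\big(\min\{x-\s_1(r-t'),0\}\big),&x\le0.\end{cases}
\]
The mass equation gives, for a.e. $r$,
\[
\frac{d}{dr}\int_\bbr\psi\,(v^\nu-v_m)\,dx=-\int_\bbr\psi_x\,\big[\s_i(v^\nu-v_m)+(u^\nu-u_m)\big]\,dx,
\]
with $i=1$ on $x<0$ and $i=2$ on $x>0$. Since $\xi_1\le0\le\xi_2$, \eqref{RH} shows that the bracket vanishes when $(v^\nu,u^\nu)$ is replaced by $\hat U(r)$. The bracket is therefore bounded by $C|U^\nu-\hat U|+|u^\nu-h^\nu|$.

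At each time, $|\psi_x|\le2/\ell$, and the supports of $\psi_x$ and $\psi$ have measure at most $\ell$ and $\ell+C\tau$ respectively. We integrate in $r$ and use \eqref{L1} and \eqref{uh}:
\begin{align*}
\bigg|\Big[\int_\bbr\psi\,(\hat v-v_m)\,dx\Big]_{r=t'}^{r=t}\bigg|
&\le C\sqrt{\delta(\ell+\tau)}+\frac C\ell\big(\tau\sqrt{\delta\ell}+\delta\ell\big)\\
&\le C\sqrt{\delta\ell}\,\Big(1+\frac\tau\ell\Big).
\end{align*}
Set $a_i:=(-1)^i\xi_i(t')\ge0$ and $b_i:=(-1)^i(\xi_i(t)-\s_i\tau)$, so that $|b_i-a_i|=|Y_i(t)-Y_i(t')|$. With $x^\pm=\max(\pm x,0)$, the last estimate reads
\begin{equation}\label{tent}
\bigg|(v_--v_m)\int_{a_1}^{b_1}\phi(-x^+)\,dx+(v_+-v_m)\int_{a_2}^{b_2}\phi(x^+)\,dx\bigg|\le C\sqrt{\delta\ell}\,\Big(1+\frac\tau\ell\Big).
\end{equation}

We apply \eqref{tent} twice. First let $\ell=|b_2^+-a_2|$. If $\ell\ge\delta$, place the tent on the interval between $a_2$ and $b_2^+$. Then $\phi=0$ on $(-\infty,0]$, and the left-hand side of \eqref{tent} is $(v_+-v_m)\ell/2$. It follows that $\ell\le C\delta$ if $\tau\le\ell$, and $\ell^{3/2}\le C\delta^{1/2}\tau$ if $\tau>\ell$. The same argument applies on the left, so in all cases
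\[
|b_i^+-a_i|\le C\omega,\qquad i=1,2 .
\]

Next, center the tent at $0$ and take $\ell=\omega$. The right-hand side of \eqref{tent} is at most $C\omega$, because $\omega\ge\delta$ and $\omega^3\ge\delta\tau^2$. Since $\phi(0)=1$, the integral from $a_i$ to $b_i$ differs from $-b_i^-$ by at most $|b_i^+-a_i|$. Hence
\[
(v_--v_m)\,b_1^-+(v_+-v_m)\,b_2^-\le C\omega .
\]
Both coefficients are positive, so $|b_i-a_i|\le|b_i^+-a_i|+b_i^-\le C\omega$.
\end{proof}

With $C$ the constant of the lemma, fix $K$ so large that
\[
C(1+K^{2/3})\le \tfrac12K\min(|\s_1|,\s_2).
\]
Let $X_i^\nu$ agree with $Y_i$ at the times $0,K\delta,2K\delta,\dots$ that lie in $[0,T]$, be affine in between, and be constant after the last of them. The lemma and $Y_i(0)=0$ give
\begin{equation}\label{Xnu}
\begin{gathered}
X_i^\nu(0)=0,\qquad |\dot X_i^\nu|\le|\s_i|/2,\qquad |X_i^\nu-Y_i|\le C\delta,\\
|X_i^\nu(t)|\le C\big(\delta+\delta^{1/3}t^{2/3}\big).
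\end{gathered}
\end{equation}
By the Arzel\`a-Ascoli theorem, $X_i^\nu$ converges uniformly along a subsequence to a Lipschitz function $X_i$. The bound $|X_i(t)|\le|\s_i|t/2$ gives \eqref{sep}, and it gives \eqref{X-control} for $t\le\cE_0$. For $t\ge\cE_0$, \eqref{X-control} follows from \eqref{delta} and the last bound in \eqref{Xnu}.

\subsection{Proof of \eqref{wconv} and \eqref{uni-est}}\label{sec:lim}
We have $\|\hat U(t)-\bar U^X(t)\|_{L^2}^2\le C\sum_i|Y_i(t)-X_i(t)|$. Combining this with \eqref{A1}, \eqref{delta}, \eqref{close} and \eqref{Xnu}, we obtain
\begin{equation}\label{fixed}
\limsup_{\nu\to0}\ \sup_{0\le t\le T}\int_\bbr\eta\big(U^\nu(t)|\bar U^X(t)\big)\,dx\le C\cE_0 .
\end{equation}
In particular, along a further subsequence, $h^\nu-\bar u^X$ has a weak-$*$ limit $u_\infty-\bar u^X$ in $L^\infty(0,T;L^2(\bbr))$. By \eqref{uh}, $u^\nu\rightharpoonup u_\infty$ in $\mathcal M_{\rm loc}$.

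Let $L=2\max(v_-,v_+)$, and split $v^\nu=w^\nu+g^\nu$ with $w^\nu=\min(v^\nu,L)$. On $[L,\infty)$, the slope of $Q(\cdot|\bar v^X)$ is at least $p(L/2)-p(L)>0$. Hence
\[
Q(w^\nu|\bar v^X)+C^{-1}g^\nu\le Q(v^\nu|\bar v^X).
\]
After one more extraction, $w^\nu$ converges weakly-$*$ in $L^\infty$ to a function $w$, and $g^\nu$ converges in $\mathcal M_{\rm loc}$ to a measure $g\ge0$. This proves \eqref{wconv}, with $v_\infty=w+g$.

Nonnegative convex integrals are weakly lower semicontinuous, and so is the mass of an open set. Thus \eqref{fixed} gives, for every open interval $I\subset(0,T)$,
\begin{equation}\label{slab}
\int_I\!\int_\bbr\Big[\frac{|u_\infty-\bar u^X|^2}{2}+Q(w|\bar v^X)\Big]dx\,dt+g(I\times\bbr)\le C\cE_0|I| .
\end{equation}
In particular $g\in L^\infty(0,T;\mathcal M(\bbr))$, so $v_\infty$ lies in the stated space.

Write $dg=g_a\,dt\,dx+dg_s$. Then $v_a=w+g_a$ and $v_s=g_s$. Since $Q$ is decreasing,
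\[
Q(w+g_a|\bar v^X)\le Q(w|\bar v^X)+p(\bar v^X)\,g_a .
\]
As $p(\bar v^X)\le p_m$, the definition \eqref{dQ} yields
\[
dQ(v_\infty|\bar v^X)\le Q(w|\bar v^X)\,dt\,dx+p_m\,dg .
\]
Estimate \eqref{uni-est} now follows from \eqref{slab} and Lebesgue's differentiation theorem in $t$.

If $\cE_0=0$, then $X=0$ by \eqref{X-control}, and \eqref{uni-est} forces $u_\infty=\bar u^X$, $v_a=\bar v^X$ and $v_s=0$. This completes the proof of Theorem \ref{thm_inviscid}. \qed

\appendix
\section{Useful inequalities}

Let $\mathcal K$ be a compact subset of $(0,\infty)\times\bbr$. There is a constant $C$, depending on $\gamma$ and $\mathcal K$, such that for all $V,V'\in\mathcal K$ and all $U=(v,h)\in(0,\infty)\times\bbr$,
\begin{equation}\label{A1}
\eta(U|V)\le C\big(\eta(U|V')+|V-V'|^2\big),
\end{equation}
\begin{equation}\label{A2}
|U-V|\le C\big(\eta(U|V)+\sqrt{\eta(U|V)}\big).
\end{equation}
Indeed, for $U$ outside a sufficiently large compact rectangle, $\eta(U|V)$ is comparable to $1+h^2+v+Q(v)$, uniformly in $V\in\mathcal K$. For $U$ inside that rectangle, it is comparable to $|U-V|^2$. Both inequalities are immediate in either case.

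Finally, the minimum of $r\log r+ar$ over $r\ge0$ is $-e^{-a-1}$. Hence
\begin{equation}\label{A3}
r\log r\ge-ar-e^{-a}\qquad\text{for all }r\ge0,\ a\in\bbr .
\end{equation}

\end{document}
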